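\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\TP}{\Theta_2\mathrm{P}}
\newcommand{\cardmin}{\textsc{CardMinSat}}
\newcommand{\cardmax}{\textsc{CardMaxSat}}
\newcommand{\Or}{\mathrm{Or}_2}
\newcommand{\var}{\operatorname{var}}
\newcommand{\val}{\operatorname{val}}
\renewcommand{\phi}{\varphi}
\newcommand{\dproblem}[3]{\begin{quote}
\textsl{Problem:} #1\\ \textsl{Input:} #2\\ \textsl{Question:} #3
\end{quote}}

\title{Why Is CardMinSat Hard in the Krom Fragment? A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \cardmin\ problem asks whether a given atom is true in some smallest
model of a propositional formula. Creignou, Pichler and Woltran proved that
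it is $\TP$-complete already for positive Krom formulas, and they determined
its complexity for every Krom constraint language. We give short proofs of
both results, starting from the definition of $\TP$ and Cook's theorem. The
main tool is a conjunction of copies of a formula that share their auxiliary
variables, so that these variables can only break ties. With this tool the
classification needs neither Post's lattice nor partial co-clones. It comes
down to a look at the sixteen binary Boolean relations.
\end{abstract}

\maketitle

\section{Introduction}

Satisfiability is tractable for Krom formulas, that is, for conjunctions of
clauses with at most two literals. Many reasoning tasks, however, refer only
to the models of smallest cardinality. A basic example is \cardmin, which
asks whether an atom is true in such a model. Creignou, Pichler and
Woltran~\cite{CPW} showed that this problem is $\TP$-complete even for Krom
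formulas without negation, and they derived lower bounds for belief revision
and abduction from this fact. They also proved a dichotomy in Schaefer's
framework~\cite{Schaefer}: among Krom constraint languages, the Horn and the
width-2 affine ones are tractable, and all others are $\TP$-complete.

In \cite{CPW}, the first result is reached by a chain of reductions through
a problem on Turing machines, a lexicographic variant of SAT, a cardinality
variant of SAT and two independent set problems. In graph terms it concerns
membership in a minimum vertex cover, which Hemaspaandra, Spakowski and
Vogel~\cite{HSV} had shown to be $\TP$-complete. Their route relies on the
hardness of comparing the vertex cover numbers of two graphs, which takes a
proof of its own (see \cite{Wagner,SV}).

The dichotomy meets a further obstacle. The usual gadget reductions between
constraint languages introduce auxiliary variables, and these count towards
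the size of a model. For this reason the proof in \cite{CPW} combines Post's
lattice~\cite{Post} with structure theorems on frozen partial
co-clones~\cite{NZ}, and it treats five co-clones by three different
arguments. Creignou, Olive and Schmidt~\cite{COS} later classified all
Boolean constraint languages. They take the Krom case from \cite{CPW} and
use weak bases~\cite{SS} to get around the same obstacle.

We remove the obstacle instead. Take many copies of the whole formula,
renaming the original variables in each copy but \emph{sharing the auxiliary
ones}. A smallest model must then minimize the original variables first,
whatever the gadget looks like. The same step supplies the amplification
needed for the first result.

\smallskip\noindent
The \textbf{contributions of this paper} are the following.
\begin{itemize}
\item \emph{Hardness for Krom formulas.} In Section~\ref{sec:machines} we
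encode a $\TP$-computation in a CNF formula. In Section~\ref{sec:krom} we
prove the copying lemma and reprove \cite[Theorem~4.3]{CPW} with a single
graph construction. In the instances produced, the atom is true in all
smallest models or in none.
\item \emph{The dichotomy.} In Section~\ref{sec:class} we reprove
\cite[Theorem~6.1]{CPW}. One reduction covers all hard languages, and no
universal algebra is involved.
\end{itemize}
As in \cite{CPW}, all hardness results hold under log-space reductions.

Several ingredients are classical. Reading oracle answers as the digits of a
number to be optimized is Krentel's idea~\cite{Krentel}, and the parity of an
optimum is a standard source of $\TP$-hardness since Wagner~\cite{Wagner}.
The graph on literal occurrences is Karp's~\cite{Karp}. Its use together with
weights $2^i$ and repeated copies follows \cite[Section~4]{CPW}. Replicating
variables to simulate weights is a common device, see for instance
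\cite{KSTW,COS,Lampis}, and reductions that preserve optimal solutions are
studied in general by Gr\"une, Orlin and Wulf~\cite{GOW}. What we add is the
observation that copying with shared variables, applied to all-or-none
instances, makes arbitrary gadgets usable for \cardmin.

\section{Preliminaries}

\noindent\textbf{Propositional logic.}
We write $\var(\phi)$ for the set of variables of $\phi$ and identify an
assignment with the set of variables it makes true. A \emph{minimum}
(\emph{maximum}) model is a model of smallest (largest) cardinality. A CNF
formula is \emph{Krom} if every clause has at most two literals, and
\emph{Horn} if every clause has at most one positive literal. It is
\emph{positive} (\emph{negative}) if all its literals are.

\smallskip\noindent\textbf{Complexity classes.}
The class $\TP$ consists of the languages decidable in polynomial time with
$O(\log n)$ queries to a SAT oracle. It is closed under complement.
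Reductions are log-space many-one reductions, and these compose. We use
Cook's theorem in the following form: every language in $\NP$ is log-space
reducible to satisfiability of CNF formulas~\cite[Chapter~8]{Papa}.

\section{Encoding $\TP$-computations}
\label{sec:machines}

If a formula has distinguished variables $b_0,\dots,b_k$, we define the
\emph{value} of an assignment $A$ as $\val(A)=\sum_{b_i\in A}2^i$. The
following lemma is a form of Krentel's argument~\cite{Krentel}.

\begin{lem}\label{lem:value}
Let $L\in\TP$. From a word $w$ one can compute in logarithmic space a
satisfiable CNF formula $\phi$ with distinguished variables $b_0,\dots,b_k$,
where $k=O(\log|w|)$, such that the least value of a model of $\phi$ is odd
if and only if $w\in L$.
\end{lem}

\begin{proof}
Let $M$ be an oracle machine for $L$. After adding a clock, a query counter
and dummy queries, we may assume that, whatever answers it receives, $M$
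halts in polynomial time after exactly $k=c\lceil\log_2(|w|+2)\rceil$
queries, for a constant integer $c\ge1$.

For $0\le t<2^{k+1}$ with binary digits $t_k\dots t_1t_0$, run $M$ on $w$ and
answer its successive queries by $t_k,\dots,t_1$, where $0$ means ``yes'' and
$1$ means ``no''. Call $t$ \emph{admissible} if
\begin{itemize}
\item every query answered ``yes'' in this run is satisfiable, and
\item $t_0=1$ exactly when this run accepts.
\end{itemize}
The ``no'' answers are not checked, so admissibility is an $\NP$ property of
$(w,t)$.

Let $s$ be the number whose digits record the correct answers and the correct
verdict. It is admissible, and it is odd if and only if $w\in L$. No $t<s$ is
admissible. Indeed, at the most significant digit where they differ we have
$t_i=0$ and $s_i=1$. If $i\ge1$, both runs ask the same query at this point,
and $t$ answers ``yes'' although the query is unsatisfiable. If $i=0$, the
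runs coincide and accept, although $t_0=0$.

By Cook's theorem we can compute CNF formulas $\phi_t$, not containing any
$b_i$ and with at least one clause each, such that $\phi_t$ is satisfiable if
and only if $t$ is admissible. Put
\[
\phi=\bigwedge_{t<2^{k+1}}\ \bigwedge_{C\text{ clause of }\phi_t}
\Bigl(C\vee\bigvee_{i:\,t_i=0}b_i\vee\bigvee_{i:\,t_i=1}\neg b_i\Bigr).
\]
An assignment of value $t$ satisfies $\phi$ if and only if it satisfies
$\phi_t$. Hence the values of the models of $\phi$ are the admissible
numbers, and the least of them is $s$. Since $t$ has $O(\log|w|)$ digits,
$\phi$ can be written out in logarithmic space.
\end{proof}

\section{$\TP$-completeness for Krom formulas}
\label{sec:krom}

We now turn to the following problems.

\dproblem{\cardmin\ (resp.\ \cardmax)}{A formula $\phi$ and an atom $x$.}
{Does some minimum (resp.\ maximum) model of $\phi$ contain $x$?}

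We begin with the copying lemma. Let $\psi$ be a formula whose variables are
partitioned into $X$ and $Z$. The \emph{cost} of a model $I$ is the pair
$(|I\cap X|,|I\cap Z|)$, and $I$ is \emph{optimal} if its cost is
lexicographically least. Define
\[
\psi^*=\psi_1\wedge\dots\wedge\psi_N,\qquad N=|Z|+1,
\]
where $\psi_1=\psi$ and every other $\psi_j$ is $\psi$ with the variables of
$X$ replaced by fresh ones. All copies share $Z$. The formula $\psi^*$ is
computable in logarithmic space, uses only the kinds of clauses or
constraints that $\psi$ uses, and is satisfiable if $\psi$ is.

\begin{lem}[Copying]\label{lem:copy}
Every minimum model of $\psi^*$ restricts to an optimal model of $\psi$.
\end{lem}

\begin{proof}
Let $J$ be a minimum model of $\psi^*$, and let $(p',q')$ be the cost of its
restriction to $X\cup Z$. If we overwrite the values on one copy of $X$ with
those on another, we again get a model. By minimality, all copies of $X$
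therefore contain equally many true variables, so $|J|=Np'+q'$. Repeating an
optimal model of $\psi$, of cost $(p,q)$, in every copy gives a model of size
$Np+q$. Thus $Np'+q'\le Np+q$. Since $0\le q,q'<N$, this says that
$(p',q')\le(p,q)$ lexicographically.
\end{proof}

\begin{prop}\label{prop:core}
Let $L\in\TP$. From a word $w$ one can compute in logarithmic space a
conjunction $\chi$ of clauses $u\vee v$ on distinct variables $u,v$, and a
variable $z$, such that every minimum model $J$ of $\chi$ satisfies
\[
z\in J\iff w\in L.
\]
\end{prop}

\begin{proof}
Take $\phi$ from Lemma~\ref{lem:value}. Let $m$ be its number of clauses and
$s$ the least value of its models. Let $X$ contain one variable for each
occurrence of a literal in $\phi$. Let $Z$ be the disjoint union of sets
$Z_0,\dots,Z_k$ of fresh variables, with $|Z_i|=2^i$ and $Z_0=\{z\}$. These
sets have polynomial size. Let $\psi$ consist of the clauses
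\begin{enumerate}
\item $u\vee v$, for distinct occurrences $u,v\in X$ that lie in the same
clause or carry complementary literals;
\item $u\vee y$, for each occurrence $u$ of a positive literal $b_i$ and each
$y\in Z_i$.
\end{enumerate}
(Every clause of $\phi$ has at least two literals and every $b_i$ occurs
positively, so $\var(\psi)=X\cup Z$.) We say that an assignment to $\psi$
\emph{selects} the occurrences it makes false. For an assignment $A$ to
$\phi$, put $Z(A)=\bigcup_{b_i\in A}Z_i$. Then $|Z(A)|=\val(A)$, and
$z\in Z(A)$ if and only if $\val(A)$ is odd.

First, $\psi$ has a model of cost $(|X|-m,s)$. To obtain it, take a model
$A_0$ of $\phi$ of value $s$, select in each clause one occurrence that is
true under $A_0$, and make exactly $Z(A_0)$ true within $Z$.

Now let $I$ be an optimal model of $\psi$. By~(1), it selects at most one
occurrence per clause. Comparison with the model above shows that it selects
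exactly one, and that $|I\cap Z|\le s$. Let $A$ be the set of variables of
$\phi$ with a selected positive occurrence. By~(1), no two selected literals
are complementary, so all of them are true under $A$, and $A$ is a model of
$\phi$. By~(2), $Z(A)\subseteq I\cap Z$. Hence
\[
s\le\val(A)=|Z(A)|\le|I\cap Z|\le s.
\]
It follows that $\val(A)=s$ and $I\cap Z=Z(A)$. So $z\in I$ if and only if
$s$ is odd, that is, if and only if $w\in L$. By Lemma~\ref{lem:copy}, the
formula $\chi=\psi^*$ is as required.
\end{proof}

\begin{thm}[{\cite[Theorem~4.3]{CPW}}]\label{thm:krom}
\cardmin\ and \cardmax\ are $\TP$-complete. Hardness holds for \cardmin\ on
positive Krom formulas and for \cardmax\ on negative Krom formulas.
\end{thm}

\begin{proof}
For membership, one query tests satisfiability, binary search finds the
optimal size of a model with logarithmically many queries, and a last query
asks for a model of this size containing $x$.

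The formula $\chi$ of Proposition~\ref{prop:core} is positive, and hence
satisfiable. So $w\mapsto(\chi,z)$ reduces $L$ to \cardmin. For \cardmax,
apply the proposition to the complement of $L$ and negate every literal of
$\chi$. The maximum models of the new formula are the complements of the
minimum models of $\chi$, so each of them contains $z$ if and only if
$w\in L$.
\end{proof}

\section{Classification of Krom constraint languages}
\label{sec:class}

A \emph{constraint language} $\Gamma$ is a finite set of Boolean relations. A
\emph{$\Gamma$-formula} is a conjunction of constraints $R(x_1,\dots,x_r)$
with $R\in\Gamma$, where variables may repeat. A relation is \emph{Krom} or
\emph{Horn} if a formula of that kind defines it. It is \emph{width-2 affine}
if it is defined by a conjunction of conditions of the forms $x=0$, $x=1$,
$x=y$ and $x\ne y$. A language has one of these properties if all its
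relations do. We write $\Or$ for the relation defined by $x_1\vee x_2$.

\dproblem{$\cardmin(\Gamma)$}{A $\Gamma$-formula $\phi$ and an atom $x$.}
{Does some minimum model of $\phi$ contain $x$?}

\begin{thm}[{\cite[Theorem~6.1]{CPW}}]\label{thm:class}
For a Krom constraint language $\Gamma$, the problem $\cardmin(\Gamma)$ is in
$\mathrm{P}$ if $\Gamma$ is Horn or width-2 affine, and is $\TP$-complete in
all other cases.
\end{thm}

Membership in $\TP$ follows from Theorem~\ref{thm:krom}. The tractable cases
are handled as in \cite{CPW}; we include the argument for completeness.

\begin{prop}\label{prop:easy}
If $\Gamma$ is Horn or width-2 affine, then $\cardmin(\Gamma)$ is in
$\mathrm{P}$.
\end{prop}

\begin{proof}
Replace each constraint by its definition. In the Horn case, unit propagation
either detects unsatisfiability or finds a model contained in all others,
which is then the only minimum model.

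In the width-2 affine case, join two variables if they occur in a common
condition. Within a connected component, the value of one variable determines
the rest. So each component has at most two solutions, and we can list them.
The minimum models are the unions of one smallest solution from each
component. We accept if every component has a solution and a smallest
solution of the component of $x$ contains $x$.
\end{proof}

For the hard cases, we say that $\Gamma$ \emph{implements} a relation if the
relation is defined by $\exists\vec y\,\theta$ for some $\Gamma$-formula
$\theta$. Nothing is required of the values that the variables $\vec y$ take.

\begin{prop}\label{prop:hard}
If a constraint language $\Gamma$ implements $\Or$, then $\cardmin(\Gamma)$
is $\TP$-hard.
\end{prop}

\begin{proof}
Fix a $\Gamma$-formula $\theta$ with
$x_1\vee x_2\equiv\exists\vec y\,\theta(x_1,x_2,\vec y)$. Given $L\in\TP$ and
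$w$, take $\chi$ and $z$ from Proposition~\ref{prop:core}. Replace each
clause $u\vee v$ of $\chi$ by $\theta(u,v,\vec y)$, with fresh $\vec y$ for
each clause. Call the result $\psi$, put $X=\var(\chi)$, and let $Z$ be the
set of new variables.

The restrictions to $X$ of the models of $\psi$ are exactly the models of
$\chi$. So every optimal model of $\psi$ restricts to a minimum model of
$\chi$, and by Lemma~\ref{lem:copy} so does every minimum model of $\psi^*$.
Hence each minimum model of the satisfiable $\Gamma$-formula $\psi^*$
contains $z$ if and only if $w\in L$. The map $w\mapsto(\psi^*,z)$ is the
desired log-space reduction.
\end{proof}

The next lemma, an exercise in the style of \cite{Schaefer}, completes the
proof of Theorem~\ref{thm:class}.

\begin{lem}\label{lem:or}
A Krom constraint language $\Gamma$ that is neither Horn nor width-2 affine
implements $\Or$.
\end{lem}

\begin{proof}
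A Krom relation is the conjunction of its projections onto one or two
coordinates, because each clause of a Krom definition follows from the
projection onto its variables. So if all these projections are Horn, or all
are width-2 affine, then so is the relation. Unary relations have both
properties. Hence among the binary projections of relations in $\Gamma$ there
are a relation $P$ that is not Horn and a relation $Q$ that is not width-2
affine. Each of them is implemented by a single constraint.

Of the sixteen binary relations, four have exactly three tuples. These are
the clauses on two variables, and all except $\Or$ are Horn. The other twelve
are the empty relation, the full relation, the four singletons, the four
conditions $x_i=0$ or $x_i=1$, equality and disequality. They are width-2
affine, and all except disequality are Horn.

Thus $Q$ is a clause, and $P$ is either $\Or$ or disequality. In the first
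case we are done. In the second case we use $P$ to remove the negations from
$Q$. For example, if $Q$ is $\neg x_1\vee x_2$, then
\[
x_1\vee x_2\equiv\exists y\,\bigl(P(x_1,y)\wedge Q(y,x_2)\bigr),
\]
and a negation in the second position is removed in the same way.
Substituting the implementations of $P$ and $Q$, with fresh quantified
variables, gives an implementation of $\Or$.
\end{proof}

\begin{rem}
In Proposition~\ref{prop:hard}, the auxiliary variables may break ties
between the minimum models of $\chi$, so that only some of these models
survive in $\psi^*$. This does no harm, because by
Proposition~\ref{prop:core} they all agree on $z$.
\end{rem}

\section{Conclusion}

We have derived the $\TP$-completeness of \cardmin\ for positive Krom
formulas, and the dichotomy for Krom constraint languages, from Cook's
theorem and two applications of one copying lemma. The first application
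makes satisfying the clauses take priority over the recorded oracle answers.
The second makes the original variables take priority over those of a gadget.

Proposition~\ref{prop:hard} does not assume that $\Gamma$ is Krom, so it also
covers every language in the classification of \cite{COS} that implements
$\Or$. The hard affine languages of that classification do not implement
$\Or$, and we have not treated them here.

\end{document}
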